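\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\p}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\hJ}{\widehat{\mathbf{J}}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\Z}{\mathcal{Z}_T}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Et}{E_{\mathrm{tot}}}
\newcommand{\Ef}{E_{\mathrm{free}}}

\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{assumption}[definition]{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{A Sharp Condition on the Degenerate Mobility in an Incompressible Navier-Stokes/Cahn-Hilliard System}
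\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the degenerate mobilities for which the two-phase flow model of Abels, Garcke and Gr\"un has weak solutions with zero contact angle at the pure phases for all initial data of finite energy. For a continuous mobility $m$ vanishing exactly at $\pm1$ and a regular or logarithmic potential, this is the case if and only if $(1-s^2)^2/m(s)$ is integrable over $(-1,1)$. Solutions with square integrable second derivatives exist for all data if and only if $(1-s^2)/m(s)$ is integrable. The results hold in smooth bounded domains in two and three dimensions, for different densities and a concentration dependent gradient energy.
\end{abstract}

\noindent{\bf Key words:} Two-phase flow, Navier-Stokes equations, Cahn-Hilliard equation, degenerate mobility, entropy estimates, nonexistence

\noindent{\bf AMS-Classification:} Primary: 76T99; Secondary: 35Q30, 35Q35, 35K65, 76D03, 76D45

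\section{Introduction}

In diffuse interface models for two-phase flows, the surface between the fluids is replaced by a thin layer in which an order parameter $\p$ passes from $-1$ to $1$. Coalescence and pinch-off then need no special treatment. For fluids of equal density the standard model goes back to Hohenberg and Halperin \cite{HH77}. Abels, Garcke and Gr\"un \cite{AGG12} extended it to different densities, keeping both a solenoidal velocity and an energy inequality. Their system reads
\begin{subequations}\label{sys}
\begin{align}
\partial_t(\rho\bv)+\di\big(\bv\otimes(\rho\bv+\beta\bJ)\big)-\di(2\eta(\p)D\bv)+\nabla p&=-\di(a(\p)\nabla\p\otimes\nabla\p),\\
\di\bv=0,\qquad \partial_t\p+\bv\cdot\nabla\p&=-\di\bJ,\\
\bJ=-m(\p)\nabla\mu,\qquad \mu&=\Psi'(\p)-a(\p)\Delta\p-\tfrac12a'(\p)|\nabla\p|^2 \label{mu}
\end{align}
in $Q_T=\Omega\times(0,T)$, where $\Omega\subset\R^d$, $d=2,3$, is a bounded domain with exterior normal $n$. The boundary and initial conditions are
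\begin{equation}
\bv=0,\quad \partial_n\p=\bJ\cdot n=0\quad\text{on }\partial\Omega\times(0,T),\qquad(\bv,\p)|_{t=0}=(\bv_0,\p_0).
\end{equation}
\end{subequations}
Here $\bv$ is the velocity, $D\bv$ its symmetric gradient, $p$ the pressure, $\mu$ the chemical potential, $\eta$ the viscosity and $m$ the mobility. If $\tilde\rho_1,\tilde\rho_2>0$ are the densities of the pure fluids, then $\beta=\frac12(\tilde\rho_2-\tilde\rho_1)$ and $\rho=\rho(\p)=\frac12(\tilde\rho_1+\tilde\rho_2)+\beta\p$. The free and the total energy are
\[
\Ef(\p)=\int_\Omega\Big(\Psi(\p)+\frac{a(\p)}2|\nabla\p|^2\Big),\qquad \Et(\p,\bv)=\Ef(\p)+\int_\Omega\frac{\rho(\p)}2|\bv|^2 .
\]

For strictly positive mobilities, Abels, Depner and Garcke \cite{ADG12} constructed global weak solutions. In \cite{ADG13} they treated the degenerate mobility $m(s)=1-s^2$ with a regular potential and obtained solutions with $\p\in L^2(0,T;H^2(\Omega))$ for all data of finite energy. They remark that other degeneracies may require further assumptions. We refer to Boyer \cite{Boy99} for equal densities and to Frigeri \cite{Fri21} for a nonlocal version of the model.

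The second derivatives in \cite{ADG13} are controlled as in the work of Elliott and Garcke \cite{EG96} on the Cahn-Hilliard equation, by an entropy whose second derivative is comparable to $1/m$. For $m(s)=(1-s^2)^\alpha$ with $\alpha\ge2$ this entropy is infinite at $\pm1$. This excludes the natural initial states, in which the pure fluids occupy sets of positive measure. Later results without flow include those of Lisini, Matthes and Savar\'e \cite{LMS12} for concave mobilities, and of Conti, Giorgini and Ricchi \cite{CGR26} for $m(s)=1-s^2$ and a singular coefficient $a$. Dai and Du \cite{DD16} treat higher powers, with a weaker notion of solution that imposes neither $|\p|\le1$ nor a contact angle.

More is known for the thin film equation $\partial_tu+\di(u^\alpha\nabla\Delta u)=0$. Weighted entropies yield solutions with zero contact angle for $0<\alpha<3$ in one dimension \cite{BBD95,BP96}, and Dal Passo, Garcke and Gr\"un \cite{DGG98} reached $\frac18<\alpha<3$ in two and three dimensions. For $\alpha\ge3$ the no-slip paradox \cite{HS71} suggests that the support cannot spread. One-dimensional results in this direction are due to Bernis and Friedman \cite{BF90} for $\alpha\ge4$, and to Kn\"upfer and Vel\'azquez \cite{KV25} and Taranets and Chugunova \cite{TC26} under conditions on the profile near the contact points.

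In this paper we give a necessary and sufficient condition on the mobility in \eqref{sys}. We consider weak solutions for which the graph of $\p$ meets the levels $\pm1$ with zero angle, in an integral sense which holds automatically in the class of \cite{ADG13}. For $\theta\in[0,1]$ we say that a solution has order $\theta$ if $(1-\p^2)^{\theta/2}\nabla^2\p$ is square integrable. For every continuous mobility vanishing exactly at $\pm1$ and every regular or logarithmic potential, we prove that solutions of order $\theta$ exist for all data of finite energy if and only if
\begin{equation}\label{cond}
I_\theta(m):=\int_{-1}^1\frac{(1-s^2)^{1+\theta}}{m(s)}\,ds<\infty .
\end{equation}
In that case they are global. Otherwise there are data for which no such solution exists on any time interval. For $m(s)=(1-s^2)^\alpha$, the conclusion of \cite{ADG13} therefore holds exactly for $0<\alpha<2$, and solutions with zero contact angle exist for all data exactly for $0<\alpha<3$. To our knowledge the criterion is new also for equal densities and constant $a$. We do not decide whether, for $I_1(m)=\infty$, solutions with \emph{nonzero} contact angle exist for all data.

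The existence proof combines the approximation of \cite{ADG13} with the weighted entropy method and the integration by parts formula of \cite{DGG98}. For constant $a$, any nonnegative concave weight gives a coercive estimate. For variable $a$ the two pure phases contribute with different coefficients, and the main new step is to construct weights that absorb this mismatch however much $a$ oscillates. For the converse we show that the volume of a pure phase is conserved if \eqref{cond} fails. A droplet of least energy then cannot dissipate, and this contradicts the weighted estimate when the droplet is small.

Section 2 contains notation and two integral inequalities. In Section 3 we state the main theorems and prove existence. The necessity of \eqref{cond} is shown in Section 4.

\section{Preliminaries and Notation}

Throughout, $\Omega\subset\R^d$, $d=2,3$, is a bounded domain with smooth boundary, and
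\[
q(r):=1-r^2 .
\]
We write $Q_{(s,t)}=\Omega\times(s,t)$ and usually omit $dx$ and $dt$. Functions on $[-1,1]$ that appear without an argument under an integral over $\Omega$ or $Q_T$ are evaluated at $u$. We fix a smooth $\omega\colon\R\to[0,1]$ with $\omega=0$ on $(-\infty,\frac12]$ and $\omega=1$ on $[1,\infty)$, and set $\omega_\nu(r)=\omega(q(r)/\nu)$ for $0<\nu<1$. Then $|\omega_\nu'|\le C/\nu$ and $|\omega_\nu''|\le C/\nu^2$, and both derivatives vanish unless $\nu/2\le q\le\nu$.

\medskip\noindent{\bf Function spaces:}
The space $L^2_\sigma(\Omega)$ is the $L^2$-closure of the set $C^\infty_{0,\sigma}(\Omega)$ of solenoidal test fields, and $P_\sigma$ is the orthogonal projection onto it. Bounded weakly continuous functions are denoted by $BC_w$. We set
\[
H^2_N=\{u\in H^2(\Omega):\partial_nu|_{\partial\Omega}=0\},\qquad H^1_n=\{\bxi\in H^1(\Omega)^d:\bxi\cdot n|_{\partial\Omega}=0\}.
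\]
We often use that $\nabla u=0$ a.e.\ on $\{|u|=1\}$ for Sobolev functions $u$.

\begin{definition}\label{def:Z}
The class $\Z$ consists of all $u\in L^2(0,T;H^1(\Omega))$ with $|u|\le1$ and $\nabla u\in L^4(Q_T)^d$ that satisfy, with $M=\{(x,t)\in Q_T:|u|<1\}$,
\begin{enumerate}
\item[(i)] $\zeta(u)\nabla u\in L^2(0,T;H^1_n)$ for all $\zeta\in C^1_0(-1,1)$,
\item[(ii)] $\int_Mq(u)|\nabla^2u|^2<\infty$,
\item[(iii)] $\lim_{\delta\to0}\frac1\delta\int_{\{q(u)<\delta\}}|\nabla u|^4=0$.
\end{enumerate}
Here $\nabla^2u$ is defined on $M$ by $\nabla(\zeta(u)\nabla u)=\zeta(u)\nabla^2u+\zeta'(u)\nabla u\otimes\nabla u$. We say that $u\in\Z$ has order $\theta\in[0,1]$ if $\int_Mq(u)^\theta|\nabla^2u|^2<\infty$.
\end{definition}

By the product rule, $\nabla^2u$ does not depend on $\zeta$. Every element of $\Z$ has order $1$. If a regular function $u$ leaves the level $1$ with slope $\kappa$ along a hypersurface, that hypersurface contributes a multiple of $\int\kappa^3$ to the limit in (iii). Thus (iii) is the \emph{zero contact angle condition} at the edge of the mixing zone $M$. The class $\Z$ and the order are preserved under composition with $C^2$-diffeomorphisms of $[-1,1]$.

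\begin{remark}\label{rem:loc}
Let $u\in\Z$ and $0<r_0<1$. Choose $0\le\zeta\le1$ in $C_0^\infty(-1,1)$ with $\zeta=1$ near $[-r_0,r_0]$, and put $\tilde u=\int_0^u\zeta$. Then $\tilde u\in L^2(0,T;H^2_N)$ and $\{|\tilde u|\le r_0\}=\{|u|\le r_0\}$. On this set $\tilde u$ and $u$ agree together with their first and second derivatives. Hence integral identities on $H^2_N$ carry over to $\Z$ whenever the weights have compact support in $(-1,1)$.
\end{remark}

The following formula is that of Dal Passo, Garcke and Gr\"un \cite{DGG98}, together with an estimate of the boundary term.

\begin{lemma}\label{lem:ibp}
Let $h\in C^2([-1,1])$ and $u\in H^2_N$ with $|u|\le1$. Then
\begin{multline*}
\Big|\int_\Omega\Big(h'|\nabla u|^2\Delta u-\tfrac23h\big(|\nabla^2u|^2-(\Delta u)^2\big)+\tfrac13h''|\nabla u|^4\Big)\Big|\\
\le C_\Omega\int_\Omega\Big(|h|\big(|\nabla u|^2+|\nabla u||\nabla^2u|\big)+|h'||\nabla u|^3\Big).
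\end{multline*}
\end{lemma}
\begin{proof}
We extend $h$ to $\R$. Since $H^2(\Omega)\hookrightarrow W^1_6(\Omega)\cap C(\overline\Omega)$, we may assume by density that $u\in H^2_N$ is smooth. Put $X=\int_\Omega h'|\nabla u|^2\Delta u$ and $Y=\int_\Omega h'\,\nabla u\cdot\nabla^2u\nabla u$. The divergence theorem for the fields $h'|\nabla u|^2\nabla u$ and $h(\Delta u\nabla u-\nabla^2u\nabla u)$ gives
\[
X+2Y=-\int_\Omega h''|\nabla u|^4,\qquad X-Y=\int_\Omega h\big(|\nabla^2u|^2-(\Delta u)^2\big)-\int_{\partial\Omega}h\,n\cdot\nabla^2u\nabla u .
\]
Differentiating $\partial_nu=0$ in the tangential direction $\nabla u$ shows that $|n\cdot\nabla^2u\nabla u|\le C|\nabla u|^2$ on $\partial\Omega$. It remains to eliminate $Y$ and to apply the trace inequality in $W^1_1(\Omega)$ to $h(u)|\nabla u|^2$.
\end{proof}

The first part of the next lemma is a version of an inequality of Lions and Villani \cite{LV95}.

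\begin{lemma}\label{lem:hardy}
(i) If $u\in H^2_N$ and $|u|\le1$, then $\int_{\{|u|<1\}}q^{-2}|\nabla u|^4\le C\int_\Omega|\nabla^2u|^2$. In particular, every $u\in L^2(0,T;H^2_N)$ with $|u|\le1$ belongs to $\Z$ and has order $0$.

(ii) If $u\in\Z$ has order $\theta\in[0,1)$, then $\int_Mq^{\theta-2}|\nabla u|^4<\infty$.
\end{lemma}
\begin{proof}
For $u\in H^2_N$ with $|u|\le1$ and $k\in C^1([-1,1])$ we have
\begin{equation}\label{hardy}
\int_\Omega k'|\nabla u|^4=-\int_\Omega k\,\di(|\nabla u|^2\nabla u)\le4\int_\Omega|k||\nabla u|^2|\nabla^2u| .
\end{equation}
For $\tau>0$ we choose $k(r)=r/(q(r)^{1-\theta}+\tau)$. Then
\[
k'\ge\frac{q+2(1-\theta)r^2}{q^\theta(q^{1-\theta}+\tau)^2}\ge\frac{1-\theta}{q^\theta(q^{1-\theta}+\tau)^2},\qquad\text{hence}\quad k^2\le\frac{q^\theta k'}{1-\theta}.
\]
ad (i): We take $\theta=0$, apply the Cauchy-Schwarz inequality in \eqref{hardy} and let $\tau\to0$. The resulting bound implies $\nabla u\in L^4(Q_T)^d$ and Definition \ref{def:Z}(iii), and the other conditions follow.

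ad (ii): By Remark \ref{rem:loc} we may use \eqref{hardy} with $k\omega_\nu$ in place of $k$. Young's inequality gives
\[
\int_M\omega_\nu k'|\nabla u|^4\le C\int_Mq^\theta|\nabla^2u|^2+\frac C{\tau\nu}\int_{\{q(u)<\nu\}}|\nabla u|^4 .
\]
We let first $\nu\to0$ and then $\tau\to0$, and use Fatou's lemma.
\end{proof}

\section{Existence of Weak Solutions}

\subsection{Assumptions and Main Theorems}

\begin{assumption}\label{ass}
\begin{enumerate}
\item[(i)] The functions $a\in C^1([-1,1])$ and $\eta\in C^0([-1,1])$ are positive.
\item[(ii)] The mobility $m\in C^0([-1,1])$ is positive in $(-1,1)$, and $m(\pm1)=0$.
\item[(iii)] $\Psi=\Psi_0+\Psi_1$, where $\Psi_0\in C^0([-1,1])\cap C^1((-1,1))$ is convex and $\Psi_1\in C^1([-1,1])$.
\end{enumerate}
\end{assumption}

We call $(\bv_0,\p_0)$ \emph{admissible} if $\bv_0\in L^2_\sigma(\Omega)$, $\p_0\in H^1(\Omega)$ and $|\p_0|\le1$.

\begin{definition}\label{def:weak}
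Let $0<T<\infty$. A weak solution of \eqref{sys} on $[0,T]$ is a triple $(\bv,\p,\bJ)$ with
\begin{gather*}
\bv\in BC_w([0,T];L^2_\sigma(\Omega))\cap L^2(0,T;H^1_0(\Omega)^d),\qquad \p\in BC_w([0,T];H^1(\Omega))\cap\Z,\\
\bJ=\sqrt{m(\p)}\,\hJ\ \text{ for some }\hJ\in L^2(Q_T)^d,\qquad(\bv,\p)|_{t=0}=(\bv_0,\p_0),
\end{gather*}
which satisfies the following conditions. For all $\bpsi\in C_0^\infty(Q_T)^d$ with $\di\bpsi=0$,
\begin{equation}\label{w1}
\int_{Q_T}\Big(\rho\bv\cdot\partial_t\bpsi+\big(\bv\otimes(\rho\bv+\beta\bJ)-2\eta(\p)D\bv+a(\p)\nabla\p\otimes\nabla\p\big):\nabla\bpsi\Big)=0 .
\end{equation}
For all $\psi\in C_0^\infty((0,T);C^1(\overline\Omega))$,
\begin{equation}\label{w2}
\int_{Q_T}\big(\p\,\partial_t\psi+(\p\bv+\bJ)\cdot\nabla\psi\big)=0 .
\end{equation}
With $\mu$ defined on $\{|\p|<1\}$ by \eqref{mu}, for all $\zeta\in C^1_0(-1,1)$ and $\bxi\in L^2(0,T;H^1_n)\cap L^\infty(Q_T)^d$,
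\begin{equation}\label{w3}
\int_{\{|\p|<1\}}\frac{\zeta(\p)}{m(\p)}\,\bJ\cdot\bxi=\int_{\{|\p|<1\}}\mu\,\di(\zeta(\p)\bxi).
\end{equation}
For almost all $s\in[0,T)$, including $s=0$, and all $t\in[s,T]$,
\begin{equation}\label{w4}
\Et(\p(t),\bv(t))+\int_{Q_{(s,t)}}\big(2\eta(\p)|D\bv|^2+|\hJ|^2\big)\le\Et(\p(s),\bv(s)).
\end{equation}
The solution has order $\theta$ if $\p$ has order $\theta$. A global weak solution (of order $\theta$) is defined for $t\ge0$ and has these properties for every $T$.
\end{definition}

\begin{remark}\label{rem:compare}
Suppose that $m,\Psi\in C^1([-1,1])$ and $\p\in L^2(0,T;H^2_N)$. Then $\p\in\Z$ by Lemma \ref{lem:hardy}(i), and \eqref{w3} is equivalent to
\[
\int_{Q_T}\bJ\cdot\bxi=\int_{Q_T}\mu\,\di(m(\p)\bxi)\qquad\text{for all }\bxi\in L^2(0,T;H^1_n)\cap L^\infty(Q_T)^d .
\]
For one direction take $\zeta=m\omega_\nu$, whose derivative is bounded uniformly in $\nu$, and let $\nu\to0$. For the other, replace $\bxi$ by $\zeta(\p)\bxi/m(\p)$. This is the weak form of $\bJ=-m(\p)\nabla\mu$ used in \cite{EG96,ADG13}. Thus the solutions constructed in \cite{ADG13} are precisely of the type considered here, with the additional property $\p\in L^2(0,T;H^2_N)$.
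\end{remark}

For $\theta\in[0,1]$ we define $G_\theta\colon[-1,1]\to[0,\infty]$ by
\[
G_\theta(s)=\int_0^s(s-\tau)\frac{(1-\tau^2)^\theta}{m(\tau)}\,d\tau .
\]
Note that $G_1\le G_\theta$, and that $G_\theta$ is bounded if and only if $I_\theta(m)<\infty$.

\begin{theorem}\label{thm:ex}
Let Assumption \ref{ass} hold and let $(\bv_0,\p_0)$ be admissible with $G_1(\p_0)\in L^1(\Omega)$. Then \eqref{sys} has a global weak solution. It has order $\theta$ for every $\theta\in[0,1]$ with $G_\theta(\p_0)\in L^1(\Omega)$. If $G_0(\p_0)\in L^1(\Omega)$, then $\p\in L^2(0,T;H^2_N)$ for all $T<\infty$.
\end{theorem}

For the converse we assume that $\Psi$ is at most logarithmically singular:
\begin{equation}\label{log}
\Psi_0\in C^2((-1,1)),\qquad\sup_{|s|<1}\,(1-s^2)\Psi_0''(s)<\infty .
\end{equation}
This covers all $\Psi\in C^1([-1,1])$ and the Flory-Huggins potential.

\begin{theorem}\label{thm:sharp}
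Let Assumption \ref{ass} and \eqref{log} hold and let $\theta\in[0,1]$. The following are equivalent.
\begin{enumerate}
\item[(i)] $I_\theta(m)<\infty$.
\item[(ii)] For all admissible data there is a global weak solution of order $\theta$.
\item[(iii)] For all admissible data with $\bv_0=0$ there is a weak solution of order $\theta$ on some interval $[0,T]$.
\end{enumerate}
For $\theta=0$ the equivalence remains true if the solutions are required to satisfy $\p\in L^2(0,T;H^2_N)$.
\end{theorem}

\begin{remark}
For $m(s)=(1-s^2)^\alpha$, condition (i) means $\alpha<2+\theta$. For $\alpha>3$, Theorem \ref{thm:ex} still applies if $(1-\p_0^2)^{3-\alpha}$ is integrable, whereas the entropy of \cite{EG96} requires integrability of $(1-\p_0^2)^{2-\alpha}$. For $m=q^3(1+|\ln q|)^\kappa$, weak solutions exist for all data if and only if $\kappa>1$.
\end{remark}

We record a consequence of \eqref{w2}. It gives $\partial_t\p\in L^2(0,T;H^1(\Omega)')$, so the standard chain rule applies. The convective term drops out because $\di\bv=0$, and we obtain
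\begin{equation}\label{chain}
\int_\Omega\Phi(\p(t))-\int_\Omega\Phi(\p_0)=\int_{Q_t}\Phi''(\p)\nabla\p\cdot\bJ\qquad\text{for all }\Phi\in C^2([-1,1]),\ t\in[0,T].
\end{equation}
In particular, $\int_\Omega\p$ is conserved.

\subsection{Construction of the Weights}

As in \cite{ADG12,ADG13} we change the dependent variable. Let
\[
L=\frac12\int_{-1}^1\sqrt a,\qquad U(s)=-1+\frac1L\int_{-1}^s\sqrt a,\qquad b(U(s))=L\sqrt{a(s)},\qquad u=U(\p).
\]
Then $U$ is a $C^2$-diffeomorphism of $[-1,1]$, the function $q\circ U$ is comparable to $q$, and $b\in C^1([-1,1])$ satisfies $\lambda:=\min b>0$. Moreover,
\[
\mu=\Psi'(\p)-b(u)\Delta u,\qquad a(\p)\nabla\p\otimes\nabla\p=L^2\,\nabla u\otimes\nabla u .
\]
For $g,h\in C^2([-1,1])$ we introduce the densities
\begin{align*}
B_{g,h}&=\big(bg-\tfrac23h\big)(\Delta u)^2+\tfrac23h|\nabla^2u|^2+(bg'-h')|\nabla u|^2\Delta u-\tfrac13h''|\nabla u|^4,\\
R_{g,h}&=(|g|+|h|)\big(|\nabla u|^2+(1+|\nabla u|)|\nabla^2u|\big)+(|g'|+|h'|)\big(|\nabla u|^2+|\nabla u|^3\big).
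\end{align*}
Lemma \ref{lem:ibp} shows that, for $u\in H^2_N$ with $|u|\le1$,
\begin{equation}\label{BR}
\Big|\int_\Omega b\,\Delta u\,\di(g\nabla u)-\int_\Omega B_{g,h}\Big|\le C_\Omega\int_\Omega R_{g,h}.
\end{equation}
We also have $|\di(g\nabla u)|\le2R_{g,h}$.

The weight $g$ has to vanish linearly at $\pm1$ if the entropy is to be controlled by $G_1$. For constant $b$ one can take $g=q$ and $h=bq$. In general the choice $h'=bg'$ is incompatible with $h(\pm1)=0$; this happens, for instance, for every strictly monotone $b$. We therefore let $g$ behave like a small power of $q$ outside a thin layer at $\pm1$:
\begin{equation}\label{gdelta}
g_\delta=q\,(1+q/\delta)^{\gamma-1},\qquad0<\gamma\le\tfrac12,\quad0<\delta\le1 .
\end{equation}

\begin{lemma}\label{lem:weights}
There is $\gamma_0\in(0,\frac12]$ such that for every $\gamma\in(0,\gamma_0]$ there are $\delta_0\in(0,1]$ and $C>0$ with the following property. For each $\delta\in(0,\delta_0]$ there is $h=h_\delta\in C^2([-1,1])$ such that $h$ and $g=g_\delta$ satisfy
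\begin{enumerate}
\item[(i)] $\lambda g\le h\le\frac98bg$,
\item[(ii)] $-h''\ge\frac\lambda2|g''|$,
\item[(iii)] $(bg'-h')^2\le\frac{\lambda^2}{12}\,g|g''|$,
\item[(iv)] $g\le\delta^{1-\gamma}$ and $(g')^2+(h')^2\le C\delta^{1-\gamma}|g''|$,
\item[(v)] $|g''|\ge(1+1/\delta)^{-2}$ on $[-1,1]$, and $|g''|\ge1/(4\delta)$ where $q\le\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We write $y=q/\delta$ and $g=\delta F(y)$ with $F(y)=y(1+y)^{\gamma-1}$. Then
\[
F'=(1+y)^{\gamma-2}(1+\gamma y),\qquad-F''=(1-\gamma)(1+y)^{\gamma-3}(2+\gamma y)\ge\frac{F'}{2(1+y)} .
\]
From $g''=(q')^2F''/\delta-2F'$ and $(q')^2=4(1-q)$ we obtain
\begin{equation}\label{g2}
-g''\ge\frac{2F'}{\delta+q},\qquad\text{and hence}\qquad g|g''|\ge\frac{2y\,(F')^2}{1+\gamma y}.
\end{equation}
Since $F'\ge(1+y)^{-2}$, this proves (v).

Let $\ell\ge0$ be the affine function on $[-1,1]$ with $\ell(\pm1)=b(\pm1)-\lambda$. Then $|b-\lambda-\ell|\le C_bq$, where $C_b$ denotes constants that depend only on $b$. We define
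\[
k=\frac q{1+y}=(1+y)^{-\gamma}g,\qquad h=\lambda g+\ell k .
\]
The function $k$ is concave, and $k'=q'(1+y)^{-2}$.

ad (i): The lower bound is clear. Since $b-\lambda\ge0$, we have in $(-1,1)$
\[
\frac hg-b=\ell(1+y)^{-\gamma}-(b-\lambda)\le(\ell-b+\lambda)(1+y)^{-\gamma}\le C_b\,q\,y^{-\gamma}\le C_b\delta^\gamma ,
\]
which is at most $\lambda/8$ for small $\delta$.

ad (ii): By \eqref{g2} and $1+\gamma y\ge\gamma(1+y)$ we have $|k'|\le\frac\delta\gamma|g''|$. Hence
\[
h''\le\lambda g''+2|\ell'||k'|\le-(\lambda-C_b\delta/\gamma)|g''|,
\]
which gives (ii) for small $\delta$.

ad (iii): We split
\[
bg'-h'=(b-\lambda)(g'-k')+\big[(b-\lambda-\ell)k'-\ell'k\big].
\]
We have $k'=g'(1+y)^{-\gamma}(1+\gamma y)^{-1}$ and $1\le(1+y)^\gamma\le1+\gamma y$. Therefore
\[
|g'-k'|\le2F'\big(1-(1+\gamma y)^{-2}\big)\le\frac{4\gamma y\,F'}{1+\gamma y},
\]
and \eqref{g2} yields $(g'-k')^2\le8\gamma\,g|g''|$. The square bracket is bounded in modulus by $C_bk$. By \eqref{g2} we have $g/|g''|\le(\delta+q)^2/(2\gamma)$, so that
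\[
k^2=(1+y)^{-2\gamma}g^2\le\frac{\delta^{2\gamma}(\delta+q)^{2-2\gamma}}{2\gamma}\,g|g''|\le\frac{2\delta^{2\gamma}}\gamma\,g|g''| .
\]
Altogether $(bg'-h')^2\le C_b(\gamma+\delta^{2\gamma}/\gamma)\,g|g''|$. We obtain (iii) by choosing first $\gamma_0$ and then $\delta_0=\delta_0(\gamma)$ small.

ad (iv): Clearly $g\le\delta^{1-\gamma}q^\gamma$. Moreover,
\[
(g')^2\le4(F')^2\le2F'(\delta+q)|g''|\le2\delta(1+y)^\gamma|g''|\le4\delta^{1-\gamma}|g''| .
\]
The bound for $h'$ now follows from (iii).
\end{proof}

\begin{lemma}\label{lem:coercive}
For $g=g_\delta$ and $h=h_\delta$ as in Lemma \ref{lem:weights} and every $K>0$, the pointwise inequality
\[
B_{g,h}-KR_{g,h}\ge\frac\lambda{24}\big(g|\nabla^2u|^2+|g''||\nabla u|^4\big)-C\delta^{1-\gamma}(1+|\nabla u|^2)
\]
holds with a constant $C$ independent of $\delta$ and $u$.
\end{lemma}
\begin{proof}
By (i) we have $bg-\frac23h\ge\frac\lambda4g$, and by (iii)
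\[
|bg'-h'||\nabla u|^2|\Delta u|\le\tfrac\lambda4g(\Delta u)^2+\tfrac\lambda{12}|g''||\nabla u|^4 .
\]
Together with (i) and (ii) this gives $B_{g,h}\ge\frac{2\lambda}3g|\nabla^2u|^2+\frac\lambda{12}|g''||\nabla u|^4$. By (i), (iv) and Young's inequality, for every $\kappa>0$,
\[
R_{g,h}\le\kappa\big(g|\nabla^2u|^2+|g''||\nabla u|^4\big)+C_\kappa\delta^{1-\gamma}(1+|\nabla u|^2).
\]
We take $\kappa=\lambda/(24K)$.
\end{proof}

\subsection{Approximation and Energy Estimates}

If $\p_0\equiv1$ or $\p_0\equiv-1$, Theorem \ref{thm:ex} holds with $\p\equiv\p_0$, $\bJ=0$ and a Leray-Hopf solution $\bv$ that satisfies the strong energy inequality, cf.\ \cite{Soh01}. We may therefore assume that the mean value of $\p_0$ lies in $(-1,1)$. We use the following result.

\begin{theorem}[Abels, Depner, Garcke \cite{ADG12}]\label{thm:ADG}
Let $a,m\in C^1(\R)$ and $\eta\in C^0(\R)$ be bounded above and below by positive constants. Let $\Psi\in C([-1,1])\cap C^2((-1,1))$ be such that $\Psi''$ is bounded below, and $\Psi'(s)\to\pm\infty$ and $\Psi''(s)/|\Psi'(s)|\to\infty$ as $s\to\pm1$. Let $(\bv_0,\p_0)$ be admissible, with the mean value of $\p_0$ in $(-1,1)$. Then there is $(\bv,\p,\mu)$ on $[0,\infty)$ with these initial values such that, for all $T<\infty$,
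\begin{gather*}
\bv\in BC_w([0,T];L^2_\sigma(\Omega))\cap L^2(0,T;H^1_0(\Omega)^d),\qquad\mu\in L^2(0,T;H^1(\Omega)),\\
\p\in BC_w([0,T];H^1(\Omega))\cap L^2(0,T;H^2_N),\qquad|\p|<1\text{ a.e.},\qquad\Psi'(\p)\in L^2(Q_T).
\end{gather*}
The equations \eqref{mu} hold a.e., and \eqref{w1}, \eqref{w2}, \eqref{w4} hold with $\hJ=-\sqrt{m(\p)}\nabla\mu$.
\end{theorem}

In \cite{ADG12} the capillary force is written as $\mu\nabla\p$. This differs from $-\di(a(\p)\nabla\p\otimes\nabla\p)$ by the gradient of $\Psi(\p)+\frac12a(\p)|\nabla\p|^2$.

For $0<\e<\frac12$ we choose $m_\e\in C^1([-1,1])$ with $m+\e\le m_\e\le m+2\e$, and polynomials $\Psi_{1,\e}$ that converge to $\Psi_1$ in $C^1([-1,1])$ and are uniformly bounded in this space. With a standard mollifier $j_\e$ supported in $(-\e,\e)$ we put
\[
\Psi_{0,\e}(s)=(\Psi_0*j_\e)((1-2\e)s)+\e\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big)
\]
and $\Psi_\e=\Psi_{0,\e}+\Psi_{1,\e}$. Then $\Psi_{0,\e}$ is convex, $\Psi_\e\to\Psi$ uniformly on $[-1,1]$, and $\Psi_\e'\to\Psi'$ locally uniformly in $(-1,1)$.

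After extending $a$, $\eta$ and $m_\e$ to $\R$, Theorem \ref{thm:ADG} applies to $m_\e$ and $\Psi_\e$. We denote the solution by $(\bv_\e,\p_\e,\mu_\e)$ and its fluxes by $\bJ_\e$ and $\hJ_\e$, and we set $\rho_\e=\rho(\p_\e)$ and $u_\e=U(\p_\e)$. By Lemma \ref{lem:hardy}(i) we have $\nabla\p_\e\in L^4(Q_T)^d$, hence $u_\e\in L^2(0,T;H^2_N)$.

\begin{lemma}\label{lem:est}
Let $G_1(\p_0)\in L^1(\Omega)$ and $T<\infty$. With constants independent of $\e$,
\begin{enumerate}
\item[(i)] $\displaystyle\sup_{t\ge0}\int_\Omega\big(|\bv_\e|^2+|\nabla u_\e|^2\big)+\int_{Q_T}\big(|\nabla\bv_\e|^2+|\hJ_\e|^2\big)\le C$,
\item[(ii)] $\displaystyle\int_{Q_T}\big(q(u_\e)|\nabla^2u_\e|^2+|\nabla u_\e|^4\big)\le C$,
\item[(iii)] $\displaystyle\lim_{\delta\to0}\,\sup_\e\frac1\delta\int_{\{q(u_\e)<\delta\}}|\nabla u_\e|^4=0$, where the sets are taken in $Q_T$,
\item[(iv)] $\displaystyle\int_{Q_T}q(u_\e)^\theta|\nabla^2u_\e|^2\le C$ if $\theta\in[0,1)$ and $G_\theta(\p_0)\in L^1(\Omega)$.
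\end{enumerate}
\end{lemma}
\begin{proof}
ad (i): This follows from the energy inequality and Korn's inequality, since the functions $\Psi_\e$ are uniformly bounded.

For the other parts let $0\le g\in C^2([-1,1])$, and define
\[
\Phi_g(s)=\int_0^s(s-\tau)\frac{g(U(\tau))U'(\tau)}{m(\tau)}\,d\tau .
\]
Let $\Phi_{g,\e}$ be defined in the same way with $m_\e$ in place of $m$. Then $\Phi_{g,\e}\in C^2([-1,1])$ and $0\le\Phi_{g,\e}\le\Phi_g$. Since $g(u_\e)\nabla u_\e\in L^2(0,T;H^1_n)$, the identity \eqref{chain} gives
\[
-\int_\Omega\Phi_g(\p_0)\le-\int_{Q_T}g(u_\e)\nabla u_\e\cdot\nabla\mu_\e=\int_{Q_T}\mu_\e\,\di(g(u_\e)\nabla u_\e).
\]
The truncation $f_j=\max(-j,\min(j,\Psi_{0,\e}'))$ is Lipschitz continuous and nondecreasing. Integration by parts thus shows that $\int_{Q_T}f_j(\p_\e)\di(g(u_\e)\nabla u_\e)\le0$. As $\Psi_{0,\e}'(\p_\e)\in L^2(Q_T)$, we can let $j\to\infty$ and conclude that
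\begin{equation}\label{ent1}
\int_{Q_T}b(u_\e)\Delta u_\e\,\di(g(u_\e)\nabla u_\e)\le\int_\Omega\Phi_g(\p_0)+C\int_{Q_T}|\di(g(u_\e)\nabla u_\e)| .
\end{equation}
We now take $g=g_\delta$ with $\gamma\le\gamma_0$ and $\delta\le\delta_0$. By \eqref{BR}, Lemma \ref{lem:coercive} and (i),
\begin{equation}\label{ent2}
\int_{Q_T}\big(g_\delta(u_\e)|\nabla^2u_\e|^2+|g_\delta''(u_\e)||\nabla u_\e|^4\big)\le C\int_\Omega\Phi_{g_\delta}(\p_0)+CT\delta^{1-\gamma},
\end{equation}
where $C$ is independent of $\e$ and $\delta$.

ad (ii): Since $g_\delta\le q$, we have $\Phi_{g_\delta}\le CG_1$. We take $\delta=\delta_0$ in \eqref{ent2} and use $g_{\delta_0}\ge cq$ and Lemma \ref{lem:weights}(v).

ad (iii): As $\delta\to0$, we have $g_\delta\to0$ pointwise. By dominated convergence $\Phi_{g_\delta}(s)\to0$ whenever $G_1(s)<\infty$, and then also $\int_\Omega\Phi_{g_\delta}(\p_0)\to0$. The claim follows from \eqref{ent2} and Lemma \ref{lem:weights}(v).

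ad (iv): For $\theta=0$ we take $g=1$ in \eqref{ent1}. This bounds $\Delta u_\e$ in $L^2(Q_T)$, and elliptic regularity applies. For $0<\theta<1$ we choose $\gamma<\theta$. The substitution $\delta=qz$ gives
\[
\int_0^{\delta_0}\delta^{\theta-2}g_\delta\,d\delta=q^\theta\int_0^{\delta_0/q}z^{\theta-2}(1+1/z)^{\gamma-1}\,dz .
\]
Because $\gamma<\theta<1$, the last integral lies between two positive constants. We multiply \eqref{ent2} by $\delta^{\theta-2}$ and integrate over $(0,\delta_0)$. By Tonelli's theorem the right side is at most $C\int_\Omega G_\theta(\p_0)+CT$, and (iv) follows.
\end{proof}

\subsection{Passing to the Limit in the Approximation}

All limits are taken along a subsequence, which by a diagonal argument can be chosen independently of $T$.

By \eqref{w2} and Lemma \ref{lem:est}(i), $\partial_t\p_\e$ is bounded in $L^2(0,T;H^1(\Omega)')$. The compactness theorem of Simon \cite[Cor.~4]{Sim87} gives
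\[
\p_\e\to\p\quad\text{in }C([0,T];L^2(\Omega))\text{ and a.e.\ in }Q_T .
\]
The limit satisfies $|\p|\le1$, $\p(0)=\p_0$ and $\p\in BC_w([0,T];H^1(\Omega))$. With $u=U(\p)$ we have $u_\e(t)\rightharpoonup u(t)$ in $H^1(\Omega)$ for every $t$. Furthermore, $\bv_\e\rightharpoonup\bv$ in $L^2(0,T;H^1_0(\Omega)^d)$ and $\hJ_\e\rightharpoonup\hJ$ in $L^2(Q_T)^d$. Since $m_\e(\p_\e)\to m(\p)$ boundedly a.e., also $\bJ_\e\rightharpoonup\bJ:=\sqrt{m(\p)}\,\hJ$ in $L^2(Q_T)^d$.

\medskip\noindent{\bf Convergence of the gradients:}
By Lemma \ref{lem:est}(ii), $u_\e-\frac13u_\e^3$ is bounded in $L^2(0,T;H^2(\Omega))$. It converges in $L^2(Q_T)$, and so by interpolation in $L^2(0,T;H^1(\Omega))$. Hence $\nabla u_\e\to\nabla u$ a.e.\ in $M=\{|u|<1\}$, and by the $L^4$-bound also in $L^2(M)$. On $Q_T\setminus M$ we have $\nabla u=0$ and
\[
\int_{Q_T\setminus M}|\nabla u_\e|^2\le|Q_T|^{1/2}\Big(\int_{\{q(u_\e)<\delta\}}|\nabla u_\e|^4\Big)^{1/2}+C\,\big|\{q(u)=0,\ q(u_\e)\ge\delta\}\big|^{1/2}.
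\]
The last term tends to zero as $\e\to0$, and the preceding one is at most $C\sqrt\delta$ by Lemma \ref{lem:est}(iii). Thus
\begin{equation}\label{strong}
\nabla u_\e\to\nabla u\quad\text{and}\quad\nabla\p_\e\to\nabla\p\qquad\text{in }L^2(Q_T)^d\text{ and a.e.}
\end{equation}
Fatou's lemma shows that $\nabla u\in L^4(Q_T)^d$ and that $u$ satisfies Definition \ref{def:Z}(iii).

For $\zeta\in C^1_0(-1,1)$ the fields $\zeta(u_\e)\nabla u_\e$ are bounded in $L^2(0,T;H^1_n)$. This gives Definition \ref{def:Z}(i) and, together with \eqref{strong},
\begin{equation}\label{hess}
\zeta(u_\e)\nabla^2u_\e\rightharpoonup\zeta(u)\nabla^2u\qquad\text{in }L^2(Q_T)^{d\times d}.
\end{equation}
We use weak lower semicontinuity and let $\zeta$ increase to $q^{\theta/2}$. Then the bounds in Lemma \ref{lem:est}(ii) and (iv) pass to the limit. Hence $u,\p\in\Z$, with the orders claimed in Theorem \ref{thm:ex}. If $G_0(\p_0)\in L^1(\Omega)$, then $u_\e$ is bounded in $L^2(0,T;H^2_N)$, so $u$ and $\p$ lie in this space.

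\medskip\noindent{\bf Convergence of the velocity:}
We adapt the argument of \cite[Sec.~5.1]{ADG12}. Let $\mathcal V$ and $\mathcal X$ be the closures of $C^\infty_{0,\sigma}(\Omega)$ in $H^1$ and $H^3$, respectively. The tensor in \eqref{w1} is bounded in $L^2(0,T;L^1(\Omega))$, and $H^3(\Omega)\hookrightarrow W^1_\infty(\Omega)$. Therefore $\bp_\e=P_\sigma(\rho_\e\bv_\e)$ is bounded in $L^\infty(0,T;L^2_\sigma(\Omega))\cap H^1(0,T;\mathcal X')$. Since $L^2_\sigma(\Omega)$ embeds compactly into $\mathcal V'$, we get from \cite[Cor.~4]{Sim87} that $\bp_\e\to\bp$ in $C([0,T];\mathcal V')$, with $\bp\in BC_w([0,T];L^2_\sigma(\Omega))$.

The operators $\mathbf w\mapsto P_\sigma(\rho(\p(t))\mathbf w)$ are uniformly coercive on $L^2_\sigma(\Omega)$. Every weak accumulation point $\mathbf w$ of $\bv_\e(t)$ solves $P_\sigma(\rho(\p(t))\mathbf w)=\bp(t)$ and is thus unique. After a change of $\bv$ on a null set of times, we therefore have $\bv_\e(t)\rightharpoonup\bv(t)$ in $L^2_\sigma(\Omega)$ for every $t$, and in particular $\bv(0)=\bv_0$. The same argument along sequences $t_j\to t$ shows that $\bv$ is weakly continuous. Finally,
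\[
\int_{Q_T}\rho_\e|\bv_\e|^2=\int_0^T\langle\bp_\e,\bv_\e\rangle_{\mathcal V',\mathcal V}\longrightarrow\int_0^T\langle\bp,\bv\rangle_{\mathcal V',\mathcal V}=\int_{Q_T}\rho(\p)|\bv|^2 .
\]
Hence $\sqrt{\rho_\e}\,\bv_\e$, and with it $\bv_\e$, converges strongly in $L^2(Q_T)^d$.

\medskip\noindent{\bf The equations:}
These convergences suffice to pass to the limit in \eqref{w1} and \eqref{w2}. For $\zeta$ and $\bxi$ as in \eqref{w3}, choose $\tilde\zeta\in C^1_0(-1,1)$ equal to $1$ on the support of $\zeta$. Integration by parts gives
\[
\int_{Q_T}\frac{\zeta(\p_\e)}{\sqrt{m_\e(\p_\e)}}\,\hJ_\e\cdot\bxi=\int_{Q_T}\tilde\zeta(\p_\e)\mu_\e\,\di(\zeta(\p_\e)\bxi).
\]
The quotient on the left converges boundedly a.e. On the right, $\tilde\zeta(\p_\e)\mu_\e\rightharpoonup\tilde\zeta(\p)\mu$ in $L^2(Q_T)$ by \eqref{hess} and the locally uniform convergence of $\Psi_\e'$. The divergence converges strongly in $L^2(Q_T)$ by \eqref{strong}. This proves \eqref{w3}.

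The approximate energies converge to $\Et(\p(s),\bv(s))$ for $s=0$ and, by the strong convergences above, for almost every $s$. For every $t$, the energy at time $t$ and the dissipation are lower semicontinuous under the convergences we have established. This gives \eqref{w4} and completes the proof of Theorem \ref{thm:ex}.\qed

\section{Necessity of the Condition on the Mobility}

In this section Assumption \ref{ass} and \eqref{log} hold, $(\bv,\p,\bJ)$ is an arbitrary weak solution on $[0,T]$, $u=U(\p)$ and $M=\{|u|<1\}$. We do not assume that the solution arises from an approximation. Terms containing $\mu$ or $\nabla^2u$ are understood to vanish outside $M$.

\subsection{Conservation of the Volume of a Pure Phase}

For $g\in C^2_0(-1,1)$ we put $\D_t(g)=\int_{Q_t}\mu\,\di(g(u)\nabla u)$.

\begin{lemma}\label{lem:entropy}
Let $g,h\in C^2_0(-1,1)$, and let $\Phi\in C^2([-1,1])$ satisfy $\Phi''=g(U)U'/m$ in $(-1,1)$. Then, for all $t\in[0,T]$,
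\begin{equation}\label{D1}
\D_t(g)=\int_{Q_t}\Phi''(\p)\nabla\p\cdot\bJ=\int_\Omega\Phi(\p(t))-\int_\Omega\Phi(\p_0).
\end{equation}
Moreover, with a constant $K$ that depends only on $\Omega$ and $\Psi_1$,
\begin{equation}\label{D2}
\Big|\D_t(g)+\int_{Q_t}B_{g,h}+\int_{Q_t}\Psi_0''(\p)U'(\p)g(u)|\nabla\p|^2\Big|\le K\int_{Q_t}R_{g,h}.
\end{equation}
\end{lemma}
\begin{proof}
Approximating $\bxi$ by $\bxi(1+|\bxi|^2/j)^{-1/2}$, we extend \eqref{w3} to all $\bxi\in L^2(0,T;H^1_n)\cap L^4(Q_T)^d$. We take $\zeta=g\circ U$ and $\bxi=\mathbf 1_{(0,t)}\nabla\tilde u$, where $\tilde u$ is as in Remark \ref{rem:loc} and $[-r_0,r_0]$ contains the support of $g$. Together with \eqref{chain} this gives \eqref{D1}. For \eqref{D2} we insert $\mu=\Psi_0'(\p)+\Psi_1'(\p)-b\Delta u$. We integrate by parts in the first term, use $|\di(g\nabla u)|\le2R_{g,h}$ in the second, and apply \eqref{BR} and Remark \ref{rem:loc} to the third.
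\end{proof}

The zero contact angle condition allows us to use weights that do not have compact support.

\begin{lemma}\label{lem:cutoff}
Let $g,h\in C^2([-1,1])$ vanish at $\pm1$, and let $|bg'-h'|\le C\sqrt q$. Then $B_{g,h},R_{g,h}\in L^1(M)$, and
\[
B_{g\omega_\nu,h\omega_\nu}\to B_{g,h},\qquad R_{g\omega_\nu,h\omega_\nu}\to R_{g,h}\qquad\text{in }L^1(M)\text{ as }\nu\to0 .
\]
\end{lemma}
\begin{proof}
Since $|g|+|h|\le Cq$, both densities are bounded in modulus by $C(1+q|\nabla^2u|^2+|\nabla u|^4)$, which is integrable over $M$. The differences $B_{g\omega_\nu,h\omega_\nu}-\omega_\nu B_{g,h}$ and $R_{g\omega_\nu,h\omega_\nu}-\omega_\nu R_{g,h}$ vanish outside $\{\nu/2\le q(u)<\nu\}$. On this set they are bounded in modulus by
\[
C\big(|\nabla u|^2|\Delta u|+\nu^{-1}|\nabla u|^4+|\nabla u|^2+|\nabla u|^3\big)\le C\big(1+q|\nabla^2u|^2+\nu^{-1}|\nabla u|^4\big).
\]
The integral of the right side over this set tends to zero by dominated convergence and Definition \ref{def:Z}(iii).
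\end{proof}

\begin{lemma}\label{lem:pin}
Let the solution have order $\theta\in[0,1]$, and suppose that
\begin{equation}\label{diverge}
\int_0^1\frac{(1-s)^{1+\theta}}{m(s)}\,ds=\infty .
\end{equation}
Then $|\{\p(t)=1\}|=|\{\p_0=1\}|$ for all $t\in[0,T]$.
\end{lemma}
\begin{proof}
Let $\chi\colon[-1,1]\to[0,1]$ be smooth, with $\chi=0$ on $[-1,0]$ and $\chi=1$ on $[\frac12,1]$. Put $f_\nu=q^\theta\chi\omega_\nu$. We claim that $\D_t(f_\nu)$ remains bounded as $\nu\to0$.

For $\theta<1$ we have $f_\nu\le q^\theta$ and $|f_\nu'|\le Cq^{\theta-1}$, and $\Psi_0''(\p)f_\nu(u)\le Cq(u)^{\theta-1}$ by \eqref{log}. After integrating by parts in the term with $\Psi_0'$, we obtain
\begin{align*}
|\D_t(f_\nu)|&\le C\int_M(1+|\Delta u|)\big(q^\theta|\Delta u|+q^{\theta-1}|\nabla u|^2\big)\\
&\le C\int_M\big(1+q^\theta|\nabla^2u|^2+q^{\theta-2}|\nabla u|^4\big).
\end{align*}
This is finite by Lemma \ref{lem:hardy}(ii).

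For $\theta=1$ we take $g=q\chi$ and $h=b(1)g$, for which $|bg'-h'|\le Cq$. We apply \eqref{D2} to $g\omega_\nu$ and $h\omega_\nu$. The term with $\Psi_0''$ is bounded by \eqref{log}, and the terms with $B$ and $R$ are bounded by Lemma \ref{lem:cutoff}. This proves the claim.

Now let
\[
\Phi_\nu(s)=\int_{-1}^s(s-\tau)\frac{f_\nu(U(\tau))U'(\tau)}{m(\tau)}\,d\tau .
\]
These functions are nonnegative and nondecreasing. For fixed $s<1$ the values $\Phi_\nu(s)$ are bounded in $\nu$, whereas $\Phi_\nu(1)\to\infty$ by \eqref{diverge} and Fatou's lemma. Hence $\Phi_\nu/\Phi_\nu(1)$ converges pointwise and boundedly to the characteristic function of $\{1\}$. We divide \eqref{D1} by $\Phi_\nu(1)$ and let $\nu\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

Theorem \ref{thm:ex} shows that (i) implies (ii), and clearly (ii) implies (iii). Suppose that $I_\theta(m)=\infty$. The transformation $(\p,\bJ)\mapsto(-\p,-\bJ)$ exchanges the two fluids, so we may assume \eqref{diverge}. For $V>0$ we define
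\[
\mathcal K_V=\Big\{\phi\in H^1(\Omega):\ |\phi|\le1,\quad\int_\Omega(1-\phi)=V,\quad|\{\phi<1\}|\le V\Big\}.
\]
We take $V\le|\Omega|/2$ so small that $\Omega$ contains a closed ball of volume $V$. Then $\mathcal K_V$ is nonempty and contains smooth functions. For $\phi\in\mathcal K_V$ the function $1-\phi$ vanishes on at least half of $\Omega$. The inequalities of H\"older and Sobolev-Poincar\'e therefore give
\[
V\le V^{1/d}\|1-\phi\|_{L^{d/(d-1)}}\le CV^{1/d}\|\nabla U(\phi)\|_{L^1}\le CV^{1/d+3/4}\|\nabla U(\phi)\|_{L^4},
\]
that is,
\begin{equation}\label{iso}
\int_\Omega|\nabla U(\phi)|^4\ge cV^{1-4/d}.
\end{equation}

Consider any weak solution of order $\theta$ on $[0,T]$ with $\p_0\in\mathcal K_V$. By conservation of mass and Lemma \ref{lem:pin}, $\p(t)\in\mathcal K_V$ for all $t$. In particular $|M|\le TV$.

We fix $g=g_{\delta_0}$ and $h=h_{\delta_0}$ from Lemma \ref{lem:weights} with $\gamma=\gamma_0$. By parts (i) and (iii) of that lemma, they satisfy the hypotheses of Lemma \ref{lem:cutoff}. We apply \eqref{D2} to $g\omega_\nu$ and $h\omega_\nu$ and use $\Psi_0''\ge0$. Lemmas \ref{lem:cutoff}, \ref{lem:coercive} and \ref{lem:weights}(v) yield
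\[
\limsup_{\nu\to0}\D_T(g\omega_\nu)\le\int_M(KR_{g,h}-B_{g,h})\le-c\int_{Q_T}|\nabla u|^4+C|M| .
\]
By \eqref{iso} the right side is at most $-T(cV^{1-4/d}-CV)$, where $c$ and $C$ depend only on $\Omega$, $a$ and $\Psi$. We fix $V$ so small that $c_V:=cV^{1-4/d}-CV>0$. Then every such solution satisfies
\begin{equation}\label{final}
\limsup_{\nu\to0}\D_T(g\omega_\nu)\le-c_VT<0 .
\end{equation}

It remains to choose the data. The set $\mathcal K_V$ is weakly sequentially closed in $H^1(\Omega)$, since $|\{\phi<1\}|$ is lower semicontinuous under convergence almost everywhere. The functional $\Ef(\phi)=\int_\Omega\big(\Psi(\phi)+\frac{L^2}2|\nabla U(\phi)|^2\big)$ is coercive and weakly sequentially lower semicontinuous on $\mathcal K_V$. Hence it has a minimizer $\p_0\in\mathcal K_V$.

Assume that there is a weak solution of order $\theta$ with data $(0,\p_0)$ on some interval $[0,T]$. Since $\p(T)\in\mathcal K_V$, the energy inequality \eqref{w4} gives
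\[
\Ef(\p_0)+\int_{Q_T}|\hJ|^2\le\Ef(\p(T))+\int_{Q_T}|\hJ|^2\le\Ef(\p_0).
\]
Thus $\bJ=0$, and \eqref{D1} shows that $\D_T(g\omega_\nu)=0$ for all $\nu$. This contradicts \eqref{final}, so (iii) fails.

The last assertion of the theorem follows from the last assertion of Theorem \ref{thm:ex} and from Lemma \ref{lem:hardy}(i).\qed

\begin{remark}
Suppose that $I_1(m)<\infty$ and that \eqref{diverge} holds for some $\theta<1$. Then order $\theta$ fails in finite time even for smooth data. Indeed, $0\le\Phi_{g\omega_\nu}\le CG_1\le C$, so \eqref{D1} gives $\D_T(g\omega_\nu)\ge-C$. By \eqref{final}, every solution of order $\theta$ with $\p_0\in\mathcal K_V$ then satisfies $T\le C/c_V$. In particular, for $m(s)=(1-s^2)^\alpha$ with $2\le\alpha<3$ there are smooth data that have a global weak solution, but none with $\p\in L^2(0,T;H^2_N)$ for large $T$.
\end{remark}

\end{document}
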